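# Coverage of conformal causal intervals in cluster randomized trials: a proof without oracle quantiles

Claude

*Autonomous unpublished manuscript*

## Abstract

Coverage proofs for conformal prediction with clustered data usually compare the calibrated threshold with an oracle quantile that also uses the test cluster. In this article, we prove the coverage guarantees of Wang, Li and Yu (2024) for cluster randomized trials without that comparison. We leave out each cluster in turn and take the smallest resulting threshold. One line then bounds the total error, for cluster-level and individual-level treatment effects alike. We also show that their individual-level theorem is false as printed for subgroups that cut across clusters. Our proof covers both natural corrections, each with the original bound $1-2\alpha$: one keeps the algorithm and changes how the test individual is sampled, and the other keeps the probability statement and changes the calibration weights.

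## 1. Introduction

In a cluster randomized trial (CRT), whole groups are assigned to treatment, and outcomes within a group may be dependent. Wang, Li and Yu (2024), henceforth WLY, combined split conformal prediction (Papadopoulos et al., 2002; Vovk et al., 2005) with the counterfactual intervals of Lei and Candès (2021) to predict treatment effects in such trials. They assert coverage of at least $1-2\alpha$ within any prespecified covariate subgroup, for a new cluster (their Theorem 1) and for an individual in a new cluster (their Theorem 2, the main result). All references to WLY concern the arXiv version. We have not compared it with the journal version.

### 1.1 Existing coverage proofs for clustered data

Conformal prediction for grouped data was developed by Dunn et al. (2023) and Lee et al. (2023). WLY use the calibration rule of the latter paper within a subgroup. Their proof starts with a three-part lemma on the distribution of a cluster after deleting the individuals outside the subgroup. It then introduces an oracle quantile of the calibration and test clusters together, permutes individuals and clusters, and compares the oracle with the actual threshold.

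The shortest existing route that we know goes through conformal risk control (Angelopoulos et al., 2024, Theorem 1), with one loss function per cluster. That proof also constructs an oracle threshold. It shows that the oracle controls the empirical loss, is symmetric in the data, and lies below the actual threshold. Angelopoulos (2026, Theorem 1 and Proposition 1) recasts the argument in terms of leave-one-out losses, again with the oracle as a reference. Bai and Ramdas (2026) characterize valid risk control through losses on augmented samples.

### 1.2 A concise account of the argument

No oracle is needed. Take independent, identically distributed clusters $0,\dots,n$, and let $T_i(t)$ be the fraction of residuals in cluster $i$ that exceed $t$. If cluster $i$ were the test cluster, the conformal threshold $q_i$ would be the least $t$ with $1+\sum_{l\ne i}T_l(t)\le\alpha(n+1)$. Let $q_k$ be the smallest of these thresholds, and suppose it is finite. Since each $T_i$ is nonincreasing and at most one,

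$$
\sum_{i=0}^n T_i(q_i)\;\le\;1+\sum_{i\ne k}T_i(q_k)\;\le\;\alpha(n+1).
$$

The terms on the left have a common mean, which is the non-coverage probability. That probability is therefore at most $\alpha$.

### 1.3 Our contribution

We turn this observation into a complete proof that uses no result from the conformal literature. Relative to conformal risk control, it removes the oracle and the three facts needed about it. Relative to WLY, it also removes the subgroup lemma. Within-cluster exchangeability enters only at the end, to replace a randomly chosen individual by a designated one.

Theorem 1 of WLY is proved as stated. Their Theorem 2 cannot be, because it is false for general subgroups (Proposition 1). We prove it as stated for marginal coverage, for subgroups defined at the cluster level, and whenever the faulty identity in their lemma happens to hold. For arbitrary subgroups we prove two corrected versions with no loss in the constant.

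Several ingredients are borrowed. Leave-one-out averaging is classical, and our first inequality in Section 1.2 is close to a step in Angelopoulos (2026, Proposition 1). Using an extreme index to bound a weighted count recalls the inequality of Harrison (2012). Expressing a conditional error rate through a signed loss follows Angelopoulos et al. (2025); see also Z. Wang et al. (2026). The bound for a single arm could also be deduced from conformal risk control. What we add is the shorter proof by the smallest threshold, together with the counterexample and its repair.

## 2. Notation, assumptions, and targets of inference

### 2.1 Potential outcomes and assumptions

The trial has clusters $i=1,\dots,m$, with sizes $N_i\ge1$ and treatments $A_i\in\{0,1\}$. Individual $j$ has real potential outcomes $Y_{ij}(1),Y_{ij}(0)$ and observed outcome $Y_{ij}=Y_{ij}(A_i)$. The covariates $B_{ij}=(X_{ij},R_i,N_i)$ comprise individual characteristics, cluster characteristics, and cluster size. Write $W_i=\{(Y_{ij}(1),Y_{ij}(0),B_{ij}):j\le N_i\}$. The assumptions are those of WLY.

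**Assumption 1** (*Sampling*). The clusters $W_1,\dots,W_m$ are independent with a common law $\mathcal P^W$.

**Assumption 2** (*Randomization*). The treatments are independent Bernoulli($\pi$) variables, $0<\pi<1$, and are independent of the clusters.

**Assumption 3** (*Exchangeable individuals*). Given its size, the law of a cluster is unchanged by reordering its individuals.

Fix $\alpha\in(0,1)$ and a measurable covariate subgroup $\Omega$. Let $S_i=\{j:B_{ij}\in\Omega\}$ and $M_i=|S_i|$.

### 2.2 Targets of inference

Let $W_0\sim\mathcal P^W$ be a new cluster. One of its individuals, with data $(Y_{\rm test}(1),Y_{\rm test}(0),B_{\rm test})$, is selected in one of two ways.

- **Subgroup sampling.** The individual is drawn uniformly from $S_0$. If $S_0$ is empty, anyone may be taken.
- **Whole-cluster sampling.** The individual is drawn uniformly from all $N_0$ members.

The treatment $A_{\rm test}$ may depend arbitrarily on $W_0$ and on the selection, and $Y_{\rm test}=Y_{\rm test}(A_{\rm test})$. All test variables are jointly independent of the trial and its analysis. We wish to cover $\tau=Y_{\rm test}(1)-Y_{\rm test}(0)$ given $B_{\rm test}\in\Omega$, an event assumed to have positive probability.

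Given this event, the two schemes generally differ. The first treats all clusters that meet the subgroup alike, whereas the second favors a cluster in proportion to $M_0/N_0$. The same distinction underlies the literature on informative cluster sizes (Bugni et al., 2025).

### 2.3 Conformal intervals

Algorithm 1 below has a divisor $D_i$, equal either to $M_i$ for every cluster or to $N_i$ for every cluster. With $D_i=M_i$ it is Algorithm 2 of WLY.

> **Algorithm 1.** Intervals for treatment effects.
>
> **Step 1.** For $a=0,1$:
>
> 1. Randomly divide the clusters with $A_i=a$ and $M_i>0$ into a training fold and a calibration fold $\mathcal I_a$, using no other information about them.
> 2. Fit any real-valued working model $\widehat f_a$ on the training fold.
> 3. For $i\in\mathcal I_a$ and $j\in S_i$, set $s_{ij}=|Y_{ij}-\widehat f_a(B_{ij})|$.
> 4. Let $\widehat q_a$ be the $(1-\alpha)$-quantile of the probability distribution proportional to
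> $$\delta_{+\infty}+\sum_{i\in\mathcal I_a}\frac1{D_i}\sum_{j\in S_i}\delta_{s_{ij}}.$$
> 5. Set $C_a(B)=\{y\in\mathbb R:|y-\widehat f_a(B)|\le\widehat q_a\}$.
>
> **Step 2.** Return $C^{\rm obs}=Y_{\rm test}-C_0(B_{\rm test})$ if $A_{\rm test}=1$, and $C^{\rm obs}=C_1(B_{\rm test})-Y_{\rm test}$ if $A_{\rm test}=0$. If only covariates are available, return the set of differences $C^{\rm dir}=C_1(B_{\rm test})-C_0(B_{\rm test})$.

Here $\delta_s$ is a point mass. The quantile is the least real $t$ with probability at most $\alpha$ strictly above it, or $+\infty$ if there is none.

## 3. Coverage for cluster-level treatment effects

Let $\overline Y_i(a)$ be the mean potential outcome in cluster $i$, and let $\overline B_i=(\overline X_i,R_i,N_i)$. Treat each cluster as a single individual with these data, and take a subgroup $\Omega_C$ of positive probability. Algorithm 1 then becomes the cluster-level algorithm of WLY. Denote its outputs by $\overline C^{\rm obs}$ and $\overline C^{\rm dir}$.

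**Theorem 1.** *Under Assumptions 1–2, for any working models and any law of $A_{\rm test}$ given $W_0$,*

$$
P\big\{\overline Y_0(1)-\overline Y_0(0)\in\overline C^{\rm obs}\;\big|\;\overline B_0\in\Omega_C\big\}\ge1-2\alpha .
$$

*The same bound holds for $\overline C^{\rm dir}$.*

This is Theorem 1 and Corollary 1 of WLY. It is the case of the next theorem in which every cluster has one member.

## 4. Coverage for individual-level treatment effects

### 4.1 Weights that match the sampling scheme

Coverage holds when each calibration individual is weighted by the probability with which they would be selected from their own cluster.

**Theorem 2.** *Let Assumptions 1–2 hold, and consider either*

*(i) subgroup sampling with $D_i=M_i$, or*

*(ii) whole-cluster sampling with $D_i=N_i$.*

*For any working models,*

$$
P\{Y_{\rm test}(a)\notin C_a(B_{\rm test})\mid B_{\rm test}\in\Omega\}\le\alpha,\qquad a=0,1, \tag{1}
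$$

*and*

$$
P\{\tau\in C^{\rm obs}\mid B_{\rm test}\in\Omega\}\ge1-2\alpha. \tag{2}
$$

*Bound (2) also holds for $C^{\rm dir}$. For $C^{\rm obs}$ it improves to $1-\alpha$ if $A_{\rm test}$ is independent of the test cluster and the selection.*

*If Assumption 3 also holds, the draw need not be uniform. In (i) one may take any member of $S_0$ chosen from knowledge of $(N_0,S_0)$ alone, such as the first. In (ii) one may take any individual chosen from knowledge of $N_0$ alone.*

Part (i) concerns the algorithm of WLY without any change. It includes what their argument establishes before their Lemma 1(c) is applied. Part (ii) gives the probability statements of their Theorem 2 and Corollary 2, for every subgroup, with $1/M_i$ replaced by $1/N_i$ and the weights renormalized.

### 4.2 Weights that do not match the sampling scheme

As printed, Theorem 2 of WLY uses $D_i=M_i$ and an arbitrary individual of the new cluster, conditioned to lie in $\Omega$. Their proof takes this to be the first individual, which under Assumption 3 is equivalent to whole-cluster sampling. Their Lemma 1(c) asserts that the two sampling schemes give the test individual the same conditional law. This overlooks the factor $M_0/N_0$, and the conclusion can fail.

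**Proposition 1.** *Fix $\alpha,\pi\in(0,1)$, and use half of each arm, rounded down, for calibration. There are laws $\mathcal P^W$, one for each $m$, that satisfy Assumption 3 and have $M_i\ge1$, together with working models, such that the following holds. With $D_i=M_i$, $A_{\rm test}\equiv0$, and the first individual of $W_0$ as test individual,*

$$
P\{\tau\in C^{\rm obs}\mid B_{\rm test}\in\Omega\}\longrightarrow0\qquad(m\to\infty).
$$

The failure does not require extreme sizes. With $\alpha=0.1$, ten calibration clusters, and 50 individuals per cluster, the construction gives coverage below $0.57$, against an asserted $0.80$.

The printed pairing still has a guarantee. Let $\kappa$ be the essential supremum of $M_0/N_0$ divided by $E(M_0/N_0\mid M_0>0)$.

**Corollary 1.** *Under Assumptions 1–2, with whole-cluster sampling and $D_i=M_i$, both $C^{\rm obs}$ and $C^{\rm dir}$ cover $\tau$ with probability at least $1-2\kappa\alpha$ given $B_{\rm test}\in\Omega$. The bound $1-2\alpha$ holds whenever the two sampling schemes give the test individual's data the same conditional law. Under Assumption 3, the test individual may instead be chosen from $N_0$ alone.*

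For marginal coverage, and for subgroups defined by $(R,N)$, we have $M_0\in\{0,N_0\}$ and hence $\kappa=1$. In these cases Theorem 2 and Corollary 2 of WLY hold exactly as printed.

## 5. Discussion

The proof needs only that each cluster's error decreases with the threshold and is bounded by the allowance made for the unseen cluster. Ties, unequal cluster sizes, and dependence within clusters need no separate treatment.

In practice, the two parts of Theorem 2 answer different questions. Part (i) describes a subgroup member in a typical cluster that has such members. Part (ii) describes an individual from a new cluster who turns out to belong to the subgroup. The second guarantee needs more data when the subgroup is rare, because $\widehat q_a$ is finite only if $\sum_{i\in\mathcal I_a}M_i/N_i\ge1/\alpha-1$. We have not treated the nested intervals in the supplement of WLY, whose individual-level guarantee also relies on their Lemma 1(c).

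## Supplementary Material

### A. Proofs

#### A.1 Proof of Theorem 2

Fix $a$. Condition on the trial assignments, the indicators $I\{M_i>0\}$, the split, and $\widehat f_a$. Condition also on $M_0>0$, which is implied by $B_{\rm test}\in\Omega$. Relabel the calibration clusters of arm $a$ as $1,\dots,n$. By Assumptions 1–2, all that has been revealed about each of $W_0,\dots,W_n$ is that it meets the subgroup. These clusters are therefore independent and identically distributed.

For $i=0,\dots,n$, put $s_{ij}=|Y_{ij}(a)-\widehat f_a(B_{ij})|$ and

$$
L_i(t)=\frac1{D_i}\sum_{j\in S_i}\big(I\{s_{ij}>t\}-\alpha\big).
$$

Each $L_i$ is a nonincreasing, right-continuous step function with $L_i(+\infty)\le0$. Since $M_i\le D_i$, its values lie in $[-\alpha,1-\alpha]$. Let $q_i$ be the least real $t$ such that

$$
1-\alpha+\sum_{l\ne i}L_l(t)\le0, \tag{3}
$$

or $+\infty$ if there is none. For $i=0$, inequality (3) says that the distribution in Step 1.4 has mass at most $\alpha$ above $t$. Thus $q_0=\widehat q_a$.

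Let $q_k$ be the smallest of $q_0,\dots,q_n$. If it is finite, then

$$
\sum_{i=0}^nL_i(q_i)\;\le\;1-\alpha+\sum_{i\ne k}L_i(q_k)\;\le\;0. \tag{4}
$$

If it is infinite, every term on the left is nonpositive, so the sum is again at most zero. By symmetry these $n+1$ terms have the same mean. Hence $E\{L_0(\widehat q_a)\}\le0$.

In both (i) and (ii), each $j\in S_0$ is selected with probability $1/D_0$. The last inequality therefore reads

$$
P\{B_{\rm test}\in\Omega,\;Y_{\rm test}(a)\notin C_a(B_{\rm test})\}\le\alpha\,P(B_{\rm test}\in\Omega).
$$

Removing the conditioning and dividing gives (1).

If both potential outcomes are covered, then $C^{\rm obs}$ and $C^{\rm dir}$ contain $\tau$, whatever the value of $A_{\rm test}$. A union bound gives (2) for both intervals. Moreover, $C^{\rm obs}$ fails exactly when the outcome for arm $1-A_{\rm test}$ is missed. If $A_{\rm test}$ is independent, this has probability equal to a weighted average of the two probabilities in (1), and so at most $\alpha$.

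Finally, under Assumption 3 we may shuffle the test cluster uniformly at random without changing its law. After the shuffle, a position chosen from $N_0$ holds a uniformly drawn individual. Given which positions the subgroup occupies, any one of them holds a uniformly drawn subgroup member. So the test individual's data have the same law as under the uniform draw, and (1) and its consequences are unchanged. ∎

#### A.2 Proof of Theorem 1

Apply Theorem 2(i) to the one-member clusters $(\overline Y_i(1),\overline Y_i(0),\overline B_i)$ with $\Omega=\Omega_C$. These clusters inherit Assumptions 1–2, and Section A.1 uses no special form of the covariates. ∎

#### A.3 Proof of Proposition 1

Let every cluster have size $N$, a constant $R$, and a type $Z\sim\text{Bernoulli}(p)$. Set $Y_j(1)=Z$ and $Y_j(0)=0$ for all $j$. If $Z=1$, every individual has $X_j=1$. If $Z=0$, one uniformly chosen individual has $X_j=1$ and the others have $X_j=0$. Take $\Omega=\{X=1\}$ and $\widehat f_a\equiv0$. Assumption 3 holds, and every cluster meets $\Omega$.

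Let $n=|\mathcal I_1|$, which is independent of the types. Suppose that $n+1\ge1/\alpha$ and all $n$ calibration clusters have type $0$. The distribution in Step 1.4 is then $(n\delta_0+\delta_{+\infty})/(n+1)$, so $\widehat q_1=0$ and $C^{\rm obs}=\{0\}$. On the other hand, $\tau=Z_0$, and Bayes' rule gives

$$
P(Z_0=1\mid B_{\rm test}\in\Omega)=\frac{p}{p+(1-p)/N}.
$$

The test cluster is independent of the trial. Given $n\ge1/\alpha-1$ and $B_{\rm test}\in\Omega$, the non-coverage probability is therefore at least

$$
(1-p)^n\,\frac{Np}{Np+1-p}. \tag{5}
$$

Take $p=m^{-2}$ and $N=m^3$. Since $n\le m$, expression (5) is at least $(1-1/m)\,m/(m+1)$, which tends to one. Also $P(n\ge1/\alpha-1)\to1$, which proves the claim. For the numerical example, $n=10$, $p=0.05$ and $N=50$ make (5) larger than $0.43$. ∎

#### A.4 Proof of Corollary 1

Work given $M_0>0$. Put $\rho=M_0/N_0$, and let $G_a$ be the fraction of individuals in $S_0$ whose arm-$a$ outcome is missed by $C_a$. Theorem 2(i) gives $E(G_a)\le\alpha$. Under whole-cluster sampling, the probability in (1) equals

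$$
\frac{E(\rho\,G_a)}{E(\rho)}\le\kappa\,E(G_a)\le\kappa\alpha .
$$

If the two schemes give the same conditional law, that probability equals $E(G_a)$ instead. The union bound and the shuffle in Section A.1 complete the proof. ∎
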